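\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[The range of residual equidistribution]{The range of residual equidistribution of modular symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Constantinescu and Nordentoft proved that the modular symbols of level $N$, at the fractions of denominator at most $Q$ in an interval $I$, equidistribute jointly modulo $p$ when $Q\to\infty$ with $N$, $p$ and $I$ fixed. We let all four parameters vary and find the range in which their theorem is true. For prime levels tending to infinity, it holds for all intervals of length $\delta$ if and only if $\log(\delta Q)/(p^2N)\to\infty$. For general level we determine the threshold for $\log(\delta Q)$ up to an absolute constant. It depends on the number of prime factors of $N$ and on the shortest closed geodesic of the modular curve. We also describe the failure of equidistribution near the threshold by an explicit product over closed geodesics.
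\end{abstract}
\maketitle

\section{Introduction}
A modular symbol records the homology class of a path between two cusps of a modular curve. Motivated by the arithmetic of twisted $L$-values, Mazur and Rubin made several conjectures about the statistics of these classes \cite{MR}. One of them predicts equidistribution in residue classes \cite[Conjecture B]{LS}. Lee and Sun \cite{LS} proved it on average over the denominator. Using Eisenstein series, Constantinescu and Nordentoft \cite{CN} proved that on average all the symbols of a given level equidistribute \emph{jointly}, even if the cusps are confined to an interval.

Much of the later work aims to remove the average. Kim and Lee \cite{KL} have done so for the Gaussian law of Petridis and Risager \cite{PR}, and He and Yan \cite{HY} show that every admissible residue occurs at high prime power denominators. In these distribution theorems the level is fixed.

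Here we keep the average and ask how large the denominators must be in terms of the level, the modulus and the interval. The number of joint residue classes is exponential in the level, so one has to control the small eigenvalues of exponentially many twisted Laplacians at once. We know of no earlier determination of this range. We obtain the following.
\begin{enumerate}
\item For every level, modulus and interval length, we find the range of the main theorem of \cite{CN} up to an absolute constant, with a power saving error term.
\item For levels with boundedly many prime factors, we give a necessary and sufficient condition.
\item For the full interval, we locate the threshold more precisely and compute the distribution near it.
\item For large prime level and every modulus, we find the exponent of the error term asymptotically.
\end{enumerate}

\subsection{Results on the range of equidistribution}
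Let $X=X_0(N)$ have genus $g\geq1$, and put $H=H_1(X,\Z)$. If $r=a/q$ is reduced and $N\mid q$, the vertical line from $\infty$ to $r$ closes up in $X$. We write $\m(r)\in H$ for its class. The values at $r$ of a basis of integral modular symbols are the coordinates of $\m(r)$. Put
\[
\Omega_Q=\{a/q\mid 0<a<q\leq Q,\ (a,q)=1,\ N\mid q\}.
\]
For an integer $p\geq2$, not necessarily prime, and $0<\delta\leq1$, define
\[
\D(Q,\delta)=\sup_{|I|=\delta}\ \max_{\mathbf a\in H/pH}\left|p^{2g}\,\frac{\#\{r\in\Omega_Q\cap I\mid \m(r)\equiv\mathbf a \bmod p\}}{\#(\Omega_Q\cap I)}-1\right|.
\]
Here $I\subset\R/\Z$ runs over half-open intervals, and $\D=\infty$ if some $\Omega_Q\cap I$ is empty. The main theorem of \cite{CN} says that the expression between the bars tends to $0$ as $Q\to\infty$, for fixed $N$ and $I$ and a fixed prime $p$.

Let $V=N\prod_{l\mid N}(1+1/l)$ be the index of $\Gamma_0(N)$, and let $\omega(N)$ be the number of primes $l\mid N$. The shortest closed geodesic on $\Gamma_0(N)\backslash\HH$ has length
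\[
\ell_N=2\operatorname{arccosh}(t_N/2),
\]
where $t_N$ is the least $t\geq3$ for which $x^2-tx+1\equiv0\bmod N$ is soluble.

\begin{thm}\label{main}
There are absolute constants $c,C>0$ with the following property. Put $T=p^2V\,(1+\omega(N)/\ell_N)$.
\begin{enumerate}
\item[(i)] If $\log(\delta Q)\geq CT$, then $\D(Q,\delta)\leq(\delta Q)^{-c\,\ell_N/(p^2V)}$.
\item[(ii)] If $\log(\delta Q)\leq cT$ and $N\geq C$, then $\D(Q,\delta)\geq1$.
\end{enumerate}
\end{thm}

\begin{thm}\label{iff}
Let $N\to\infty$ with $\omega(N)$ bounded, for instance through the primes, and let $p,\delta,Q$ vary arbitrarily. Then
\[
\D(Q,\delta)\to0\qquad\text{if and only if}\qquad\frac{\log(\delta Q)}{p^2N}\to\infty.
\]
\end{thm}

\subsection{The distribution near the threshold}
The natural scale is
\begin{equation}\label{sigma}
\sigma=\frac{24\sin^2(\pi/p)}{\pi^2V}\log(\delta Q).
\end{equation}
Let $\mathcal P$ be the set of primitive closed geodesics on $\Gamma_0(N)\backslash\HH$, each taken with one orientation, and put $Z_N(\sigma)=\sum_{\alpha\in\mathcal P}e^{-\sigma\ell(\alpha)}$. We write $e(x)=e^{2\pi ix}$, and a dot denotes the intersection pairing on $H$.

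\begin{thm}\label{limit}
There is an absolute constant $\sigma_0$ with the following property. Let $\delta=1$ and $N\to\infty$, and let $p$ and $Q$ vary subject to $\sigma\geq\sigma_0$. Then $\D(Q,1)\to0$ if and only if $Z_N(\sigma)\to0$, and $\D(Q,1)\to\infty$ if $Z_N(\sigma)\to\infty$. If $Z_N(\sigma)$ is bounded, then uniformly in $\mathbf a\in H/pH$,
\begin{multline*}
p^{2g}\,\frac{\#\{r\in\Omega_Q\mid\m(r)\equiv\mathbf a\bmod p\}}{\#\Omega_Q}\\
=\prod_{\alpha\in\mathcal P}\ \sum_{j\bmod p}\exp\Bigl(-\sigma\ell(\alpha)\frac{\sin^2(\pi j/p)}{\sin^2(\pi/p)}\Bigr)\,e\Bigl(\frac{j\,\alpha\cdot\mathbf a}{p}\Bigr)+o(1).
\end{multline*}
\end{thm}

The factor at $\alpha$ is the density modulo $p$ of the difference of two independent Poisson variables. Thus $\m(r)$ behaves as if it crossed the closed geodesics according to independent Poisson processes and were otherwise uniform.

\begin{cor}\label{cutoff}
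For $\delta=1$ and $N\to\infty$, the threshold lies at
\[
\log Q=\frac{\pi^2V}{24\sin^2(\pi/p)}\Bigl(\frac{\omega(N)\log2}{\ell_N}+O(1)\Bigr).
\]
That is, $\D(Q,1)\to0$ if $\sigma-\omega(N)\log2/\ell_N\to+\infty$, and eventually $\D(Q,1)\geq1$ if this difference tends to $-\infty$.
\end{cor}

For fixed level and large $p$, a bias towards the zero class was found in \cite{CN}. At large prime level the joint distribution has such a bias for every modulus.

\begin{thm}\label{exponent}
Let $N\to\infty$ with $\ell_N=o(\log N)$, for instance through the primes. For large $N$ and every $p\geq2$ there are $B_{N,p},\nu_{N,p}>0$ such that, as $Q\to\infty$,
\[
\D(Q,1)\sim p^{2g}\,\frac{\#\{r\in\Omega_Q\mid\m(r)\equiv0\bmod p\}}{\#\Omega_Q}-1\sim B_{N,p}Q^{-\nu_{N,p}}.
\]
Moreover $\nu_{N,p}\sim24\,\ell_N\sin^2(\pi/p)/(\pi^2V)$ as $N\to\infty$, uniformly in $p$.
\end{thm}

\begin{remark}
We do not determine the best value of $\sigma_0$. So when $Z_N(\sigma_0)\to0$, we know that the threshold for $\log Q$ has order $p^2V$, but we do not know its constant. Our results do not address the conjecture of Mazur and Rubin for a single denominator.
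\end{remark}

Section \ref{idea} outlines the argument. Section \ref{geometry} contains the geometry of $X_0(N)$ that we need. Section \ref{eisenstein} reduces the Weyl sums to the lowest eigenvalue of a twisted Laplacian, and Section \ref{lowest} estimates that eigenvalue. The theorems are proved in Section \ref{proofs}.

Implied constants are absolute unless stated otherwise. The letters $c$ and $C$ denote positive absolute constants, which may change from one occurrence to the next.

\section{Idea of proof}\label{idea}
This section is only a guide. Each $h\in H/pH$ gives a Weyl sum, the mean of $e(h\cdot\m(r)/p)$. As in \cite{CN} and \cite{PR}, it is governed by the first pole of a twisted Eisenstein series. Its size is about $Q^{-2\lambda_0}$, where $\lambda_0$ is the bottom of the twisted spectrum. On a fixed surface, $\lambda_0$ is understood near the trivial character by perturbation theory \cite{PS}, \cite{Ep}. We need estimates that are uniform in both the character and the surface.

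Selberg's spectral gap forces the ground state to stay close to the $p$-th roots of unity. Rounding it gives a locally constant function whose jumps form a cycle modulo $p$ in the class $h$. This shows that $p^2V\lambda_0$ is comparable with the least weight of such a cycle. Rounding of this kind is familiar from Cheeger inequalities for connection Laplacians \cite{BSS}.

We then sum over cycles by a Peierls argument, as is done for surface codes \cite{DKLP}. Allowing a component to lie anywhere would give the range $\log Q\gg p^2V\log V$, with the logarithm known from lamplighter walks \cite{PeRe}. But a homologically non-trivial component must lie near a closed geodesic, and there are few short ones. Each short geodesic has a wide collar, and its exact contribution to $\lambda_0$ comes from the capacity of that collar. Collar capacities were used by Buser and Sarnak \cite{BS} to study period lattices.

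\section{Geometry of $X_0(N)$}\label{geometry}
Put $\Gamma=\Gamma_0(N)/\{\pm1\}$ and $Y=\Gamma\backslash\HH$. The area of $Y$ is $A=\pi V/3$. We use the standard facts $g\sim V/12$ and $\omega(N)\ll\log N/\log\log N$. The class in $H$ of a path from $z$ to $\gamma z$ defines a homomorphism $\gamma\mapsto[\gamma]$. It kills elliptic and parabolic elements, and $[\gamma]=\m(\gamma\infty)$; see \cite{Ma}.

\subsection{Closed geodesics}
\begin{lemma}\label{count}
At most $2^{\omega(N)}e^{C\ell}$ elements of $\mathcal P$ have length at most $\ell$, and at least $2^{\omega(N)}e^{-C\ell_N}$ have length $\ell_N$. Consequently, for $\sigma\geq C$,
\begin{equation}\label{Zbounds}
2^{\omega(N)}e^{-(\sigma+C)\ell_N}\leq Z_N(\sigma)\leq2^{\omega(N)}e^{-(\sigma-C)\ell_N}.
\end{equation}
Also $\ell_N>1$, and $\ell_N$ is bounded above in terms of $\omega(N)$.
\end{lemma}
\begin{proof}
A closed geodesic on $Y$ arises from a hyperbolic class $\gamma$ of $\mathrm{PSL}_2(\Z)$ and a fixed point of $\gamma$ on $\PP^1(\Z/N\Z)$. There are $O(e^\ell)$ classes of length at most $\ell$, and all have length greater than $1$. One geodesic accounts for $O(\ell)$ fixed points, because $\langle\gamma\rangle$ has index $O(\ell)$ in its centraliser.

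The fixed points are the zeros of a binary quadratic form of discriminant $D=(\operatorname{tr}\gamma)^2-4\leq e^\ell$. Modulo a power of a prime $l$, there are $0$ or $2$ zeros if $l\nmid D$, and at most $8l^{v/2}$ if $l^v\,\|\,D$. So the number of fixed points is either $0$ or between $2^{\omega(N)}/D$ and $2^{\omega(N)}D^3$. This gives both counts, and \eqref{Zbounds} follows.

Among the first $2\omega(N)+4$ primes, choose $\omega(N)+3$ that do not divide $2N$. By linear algebra over $\mathbb F_2$, some non-empty product $d$ of them is $1$ modulo $8$ and a square modulo every odd prime factor of $N$. Then $d$ is a square modulo $N$. If $x^2-dy^2=1$ with $x>1$, then $x+y\sqrt d$ is a root of $z^2-2xz+1$ modulo $N$. Hence $t_N\leq2x$, and $x$ can be bounded in terms of $\omega(N)$.
\end{proof}

Put $L=\eta\log N$, where $\eta>0$ is a small absolute constant. Let $\cS\subset\mathcal P$ be the set of \emph{short} geodesics, those of length at most $L$. The \emph{collar} of $\alpha\in\cS$ is its $L$-neighbourhood.

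\begin{lemma}\label{collar}
For large $N$ the short geodesics have total length at most $N^{1/10}$. Their $2L$-neighbourhoods are embedded hyperbolic cylinders. These are disjoint from each other and from the image of the horoball $y>N^{-1/2}$.
\end{lemma}
\begin{proof}
The first claim follows from Lemma \ref{count}. Suppose that $z$ lies within $2L$ of the axes of hyperbolic elements $\gamma_1,\gamma_2\in\Gamma$ of length at most $L$. Then $d(z,\gamma_iz)\leq5L$. Conjugate by $\SL_2(\Z)$ so that $z$ is in the standard fundamental domain. A hyperbolic integral matrix sends height $y$ to height at most $1/y$, so $\log y\ll L$. Hence the conjugated matrices have entries $e^{O(L)}$.

Elements of $\Gamma_0(N)$ are upper triangular modulo $N$, so the commutator of $\gamma_1$ and $\gamma_2$ has trace $\equiv2\bmod N$. For small $\eta$ this trace must equal $2$. Then $\gamma_1$ and $\gamma_2$ have a common fixed point, and by discreteness the same axis. No element of $\Gamma$ reverses this axis, since its commutator with $\gamma_1$ would be $\gamma_1^{\pm2}$, whose trace lies strictly between $2$ and $N$. This proves the claims about the cylinders.

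Finally, a hyperbolic element of $\Gamma$ sends height $y$ to height at most $1/(N^2y)$. So it moves every point with $y>N^{-1/2}$ by more than $\log N>5L$.
\end{proof}

\subsection{Cycles modulo $p$}
We fix a cell decomposition of $X$. First take the $V$ copies of the standard fundamental domain truncated at $y=2$, each viewed as a pentagon with $i$ as a vertex. At a cusp of width $w$ there remains a cylinder $(\R/w\Z)\times[2,\infty)$, with the existing vertices at integer values of $x$. For every $i\geq1$ with $2^i\leq w$, cut the band $2^i\leq y\leq2^{i+1}$ along
\[
x=0,\ 2^i,\ \dots,\ (\lfloor w/2^i\rfloor-1)2^i.
\]
What is left of the cylinder, together with the cusp, is one more face, which we call a \emph{cap}.

There are $O(V)$ cells. Vertices have bounded degree, faces have boundedly many edges, and all edge lengths and face areas are $\asymp1$. Before gluing, each face is uniformly bi-Lipschitz to the pentagon, a square, or the standard cusp $(\R/\Z)\times[1,\infty)$. So the Poincar\'e and trace inequalities hold uniformly (for the cusp, use Hardy's inequality). If $f_F$ is the mean of $f$ on a face $F$, then
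\begin{equation}\label{local}
\|f-f_F\|_{L^2(F)}+\|f-f_F\|_{L^2(\partial F)}\ll\|\nabla f\|_{L^2(F)}.
\end{equation}
Faces other than caps have bounded diameter. By comparing areas, a ball of radius $r$ in $Y$ contains $O(e^r)$ vertices.

For $j\in\Z/p\Z$, let $|j|$ be the least absolute value of a representative. A \emph{cycle} is a cellular $1$-cycle $k=(k_{\mathsf e})$ with coefficients in $\Z/p\Z$, and its \emph{weight} is $\|k\|^2=\sum_{\mathsf e}|k_{\mathsf e}|^2$. For $h\in H/pH$, let $\|h\|$ be the minimum of $\|k\|$ over cycles of class $[k]=h$. This satisfies the triangle inequality.

\begin{lemma}\label{peierls}
A connected cycle of weight $n$ and non-zero class lies within distance $Cn$ of some $\alpha\in\mathcal P$ with $\ell(\alpha)\leq Cn$. There are at most $2^{\omega(N)}e^{Cn}$ such cycles. For $\beta\geq C$,
\begin{equation}\label{cyclesum}
\sum_{h\in H/pH}e^{-\beta\|h\|^2}\leq\exp\bigl(2^{\omega(N)}e^{-c\beta\ell_N}\bigr).
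\end{equation}
\end{lemma}
\begin{proof}
The support is a connected graph with at most $n$ edges. Its homology is generated by simple circuits, so one of these has non-zero class. This circuit lifts to a path of length $O(n)$ from some $z$ to $\gamma z$, where $[\gamma]\neq0$. Hence $\gamma$ is hyperbolic. If $\ell$ is its length and $\varrho$ is the distance from $z$ to its axis, then
\[
\sinh\bigl(d(z,\gamma z)/2\bigr)=\cosh\varrho\,\sinh(\ell/2).
\]
Since $\ell>1$, we get $\ell,\varrho\ll n$. This proves the first claim.

By Lemma \ref{count} there are at most $2^{\omega(N)}e^{O(n)}$ choices of $\alpha$. There are then $e^{O(n)}$ choices for a vertex near $\alpha$, for a connected subgraph through it with at most $n$ edges, and for the coefficients.

A cycle of least weight in its class has no component of class zero, since such a component could be deleted. Its components therefore have weight at least $c\ell_N$. So the sum in \eqref{cyclesum} is at most $\exp\bigl(\sum_{n\geq c\ell_N}2^{\omega(N)}e^{(C-\beta)n}\bigr)$.
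\end{proof}

\section{Twisted Eisenstein series in the level aspect}\label{eisenstein}
\subsection{Spectral properties}
For $\theta\in H\otimes\R$, put $\chi_\theta(\gamma)=e(\theta\cdot[\gamma])$. We call $u$ \emph{$\theta$-automorphic} if $u(\gamma z)=\chi_\theta(\gamma)u(z)$ for $\gamma\in\Gamma$. Norms of functions are taken in $L^2(Y)$. On $\theta$-automorphic functions, $-\Delta$ has essential spectrum $[1/4,\infty)$; see \cite{He}. Write the bottom of its spectrum as $\lambda_0=s_0(1-s_0)$ with $1/2\leq s_0\leq1$, and put
\[
\E(\theta)=A\lambda_0=\inf\{\|\nabla u\|^2\mid u\text{ is $\theta$-automorphic},\ \|u\|^2=A\}.
\]

Selberg's theorem $\lambda_1\geq3/16$ \cite{Se} says that a function $f$ on $Y$ with mean $f_Y$ satisfies
\begin{equation}\label{selberg}
\|f-f_Y\|^2\leq\tfrac{16}{3}\|\nabla f\|^2.
\end{equation}
Apply this to $f=|u|$, where $u$ is $\theta$-automorphic and $\|u\|^2=A$. Then $A(1-f_Y)^2\leq A(1-f_Y^2)=\|f-f_Y\|^2$, so
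\begin{equation}\label{modulus}
\bigl\||u|-1\bigr\|\ll\|\nabla u\|.
\end{equation}

\begin{lemma}\label{simple}
There is an absolute $\kappa\in(0,1/32]$ such that, for all $N$ and $\theta$, the spectrum in $[0,4\kappa]$ is empty or consists of one simple eigenvalue.
\end{lemma}
\begin{proof}
Otherwise there are orthogonal eigenfunctions $u,v$ of norm $\sqrt A$ with eigenvalues at most $4\kappa$. By \eqref{modulus} and Cauchy--Schwarz, each of the functions $f=u$, $v$, $(u+v)/\sqrt2$, $(u+iv)/\sqrt2$ satisfies $\int_Y\bigl||f|^2-1\bigr|\ll\sqrt\kappa A$. Polarisation gives $\int_Y|u\bar v|\ll\sqrt\kappa A$. But \eqref{modulus} also gives $\int_Y|u||v|=A+O(\sqrt\kappa A)$. This is a contradiction for small $\kappa$.
\end{proof}

When $\lambda_0\leq4\kappa$, let $u$ be the corresponding eigenfunction with $\|u\|^2=A$. Its constant term at $\infty$ has the form $\rho(\theta)y^{1-s_0}$. Applying \eqref{local} and \eqref{modulus} on the cap $y\geq2$ gives
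\begin{equation}\label{rho}
|\rho(\theta)|=1+O\bigl(\E(\theta)^{1/2}\bigr).
\end{equation}

\subsection{Weyl sums}
Define $\phi$ on $\PP^1(\Q)$ by $\phi(\gamma\infty)=\chi_\theta(\gamma)$ for $\gamma\in\Gamma$, and by $\phi=0$ outside $\Gamma\infty$. For $M\in\SL_2(\Z)$ and $1/2\leq\xi\leq2$, put
\[
S(P)=\sum_{\substack{0<a<b,\ (a,b)=1\\ b-a+\xi a\leq P}}\phi\bigl(M(a/b)\bigr).
\]
For $\theta=0$ this counts primitive vectors in a triangle and in one class of $\PP^1(\Z/N\Z)$. In that case M\"obius inversion gives
\begin{equation}\label{trivial}
S(P)=\frac{3P^2}{\pi^2\xi V}+O(N^CP^{3/2}).
\end{equation}

\begin{prop}\label{sector}
For all $\theta$ and $P\geq1$ we have $S(P)=\cR P^{2s_0}+O(N^CP^{2-c})$. Here $\cR$ is independent of $P$, and $\cR\ll N^{C(1-s_0)}/V$. If $M=1$ and $\xi=1$, then $\cR\geq0$, and $\pi A\cR=(1+O(\lambda_0))|\rho(\theta)|^2$ when $\lambda_0\leq c$.
\end{prop}
\begin{proof}
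We follow the method of \cite{CN}, which rests on \cite{CdV}, and keep track of all parameters. For $\Re s>1$ let
\[
E(z,s)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\overline{\chi_\theta(\gamma)}\,\Im(\gamma z)^s.
\]
Fix a smooth $\psi$ with $\psi(y)=0$ for $y\leq1$ and $\psi(y)=1$ for $y\geq2$. Define $E_0$ like $E$, with $\psi(y)y^s$ in place of $y^s$. Then $F=(\Delta+s(1-s))E_0$ is supported on the band $1\leq y\leq2$ and has norm $O(|s|)$, and
\begin{equation}\label{resolvent}
E=E_0-(\Delta+s(1-s))^{-1}F.
\end{equation}
By Lemma \ref{simple}, this continues $E$ to $1-3\kappa\leq\Re s\leq2$, with at most a simple pole at $s_0$. In this strip $\|E-E_0\|\ll|s|$ when $|s-s_0|\geq\kappa$.

The function $r\mapsto\phi(Mr)$ has period $N$. For $\mu\in\Z$ put
\[
\mathcal L(s,\mu)=\sum_{a/b\in\Q/N\Z}\phi\bigl(M(a/b)\bigr)\,e\Bigl(-\frac{\mu a}{Nb}\Bigr)b^{-2s},\qquad J(s,t)=\int_\R\frac{e(-tx)\,dx}{(1+x^2)^s}.
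\]
Unfolding gives
\[
\int_0^NE(Mz,s)\,e\Bigl(-\frac{\mu x}N\Bigr)dx=\mathbf 1_{\mu=0}\,N\phi(M\infty)y^s+\mathcal L(s,\mu)\,y^{1-s}J\Bigl(s,\frac{\mu y}N\Bigr).
\]
In our strip $|J(s,0)|\asymp|s|^{-1/2}$ by Stirling's formula, and $J(s,t)=J(s,0)+O(|t|^{1/2})$. Multiply the last identity by $y^{s-1}$ and integrate over $y_0\leq y\leq2y_0$, where $y_0=c/((1+|\mu|)|s|)$. On the resulting rectangle $|E_0(Mz,s)|\ll y_0^{-2}$, and the rectangle covers each point of $Y$ at most $(N/y_0)^C$ times. Hence $\mathcal L(s,\mu)$ continues to the strip with at most a simple pole at $s_0$, and
\[
\mathcal L(s,\mu)\ll\bigl(N(1+|\mu|)|s|\bigr)^C\qquad(|s-s_0|\geq\kappa).
\]

Now smooth the summation conditions of $S(P)$ at scale $\eps\in(0,1]$ in the variables $a/b$ and $b/P$. Expand in a Fourier series of period $N$ in the first variable, and use Mellin inversion in the second. Move the contour to $\Re s=1-3\kappa$ if $s_0\geq1-2\kappa$, and to $\Re s=1-\kappa$ otherwise. For an absolute $C_1\geq1$ we obtain
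\begin{equation}\label{smoothed}
S(P)=\cR_\eps P^{2s_0}+O\bigl(\eps P^2+P+(N/\eps)^{C_1}P^{2-2\kappa}\bigr),
\end{equation}
with $\cR_\eps$ independent of $P$. Put $\nu=\kappa/(2C_1)$ and take $\eps=P^{-\nu}$, so that the error is $O(N^{C_1}P^{2-\nu})$.

Suppose that $1-s_0\leq\nu/4$. Using the same $\eps$ at $P$ and at any $P'\in[P,2P]$, and summing dyadically, we see that $S(P)P^{-2s_0}$ has a limit $\cR$, and that $S(P)=\cR P^{2s_0}+O(N^{C_1}P^{2-\nu})$.

Suppose instead that $1-s_0>\nu/4$. Use \eqref{smoothed} with the same $\eps$ at $P_0=(N/\eps)^{C_1/(2\kappa)}=N^CP^{1/4}$. Since $S(P_0)\ll P_0^2$, we get $\cR_\eps\ll P_0^{2-2s_0}$. The asymptotic formula then holds with $\cR=0$.

To bound $\cR$, take $P$ to be a large fixed power of $N$, and note that $S(P)\ll P^2/V$ by \eqref{trivial}.

Finally let $M=1$, $\xi=1$ and $1-s_0\leq\nu/4$. By partial summation $\mathcal L(s,0)/N$ has residue $s_0\cR$ at $s_0$. Green's identity gives $\langle F,u\rangle=(2s_0-1)\overline{\rho(\theta)}$ at $s=s_0$. So by \eqref{resolvent} the residue of $E$ is $\overline{\rho(\theta)}\,u/A$. Comparing constant terms gives $s_0J(s_0,0)\cR=|\rho(\theta)|^2/A$, and $J(1,0)=\pi$.
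\end{proof}

Let $W_{Q,I}(\theta)$ be the mean of $e(\theta\cdot\m(r))$ over $\Omega_Q\cap I$. We omit $I$ when $I=\R/\Z$.

\begin{cor}\label{weyl}
Suppose that $R=|I|Q\geq N^C$. Then $\Omega_Q\cap I$ is non-empty and
\begin{equation}\label{weylI}
W_{Q,I}(\theta)\ll R^{-c\lambda_0}.
\end{equation}
For $I=\R/\Z$ we have
\begin{equation}\label{weylfull}
W_Q(\theta)=B(\theta)Q^{2s_0-2}+O(N^CQ^{-c}),\qquad0\leq B(\theta)\ll N^{C(1-s_0)},
\end{equation}
where $B(\theta)=(1+O(\lambda_0))|\rho(\theta)|^2$ if $\lambda_0\leq c$.
\end{cor}
\begin{proof}
The second claim is the case $M=1$, $\xi=1$, $P=Q$ of Proposition \ref{sector}.

Call an open interval $J$ a \emph{Farey interval} if its endpoints are rational, with denominators $q_1,q_2$, and $|J|=1/(q_1q_2)$. Some $M\in\SL_2(\Z)$ maps $(0,1)$ onto $J$, and $M(a/b)$ has denominator $q_1(b-a)+q_2a$. So $J$ contains at most $Q^2|J|$ fractions of denominator at most $Q$. If $\xi=q_2/q_1\in[1/2,2]$, the sum of $\phi$ over them is $S(Q/q_1)$.

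Cut $I$ at the fractions of denominator at most $\lceil QR^{-1/2}\rceil$, and discard the at most two Farey intervals that overhang its ends. Each of these has length at most $|I|R^{-1/2}$. In each remaining interval, with $q_1\leq q_2$ say, cut again at the successive mediants of denominator $q_2+iq_1\leq QR^{-1/4}$. Discard the last piece, which is a Farey interval of relative length $O(R^{-1/4})$.

The retained pieces have $\xi\in[1/2,2]$ and $P\geq R^{1/4}$. The discarded pieces and the cutting points contain $O(|I|Q^2R^{-1/4})$ of the fractions. Summing \eqref{trivial} over the pieces gives
\[
\#(\Omega_Q\cap I)=\frac{3|I|Q^2}{\pi^2V}\bigl(1+O(N^CR^{-c})\bigr).
\]
Summing Proposition \ref{sector} gives $W_{Q,I}(\theta)\ll(N^CR^{-1/2})^{1-s_0}+N^CR^{-c}$. This implies \eqref{weylI}, because $\lambda_0\leq\min(1-s_0,1/4)$.
\end{proof}

\section{The lowest eigenvalue}\label{lowest}
Let $\mu_p$ be the group of $p$-th roots of unity. We use Poincar\'e duality in the following form. A cycle $k$ of class $h$ determines, up to a constant, an $(h/p)$-automorphic function $\zeta$ with values in $\mu_p$. It is constant on the lifts of the faces and jumps by the factor $e(k_{\mathsf e}/p)$ across each edge $\mathsf e$. Conversely, the jumps of any $(h/p)$-automorphic $\mu_p$-valued function that is constant on the lifted faces form a cycle of class $h$.

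Let $\tilde\zeta$ be the average of $\zeta$ against a fixed smooth radial probability density of radius $1$. Then $|\tilde\zeta|\leq1$ and $|\nabla\tilde\zeta|\ll1$. A unit ball in $\HH$ meets boundedly many lifted edges, so
\begin{equation}\label{mollify}
\|\tilde\zeta-\zeta\|^2+\|\nabla\tilde\zeta\|^2\ll\|k\|^2/p^2.
\end{equation}

\begin{prop}\label{rounding}
For all $N$, $p$ and $h\in H/pH$, we have $\E(h/p)\asymp\|h\|^2/p^2$.
\end{prop}
\begin{proof}
If $\|h\|^2/p^2\leq cA$, the upper bound follows by using $\tilde\zeta$ as a test function. Otherwise it follows from $\lambda_0\leq1/4$.

For the lower bound, let $u$ be $(h/p)$-automorphic with $\|u\|^2=A$. The function $w=u^p/|u|^{p-1}$ is $\Gamma$-invariant, and it satisfies $|w|=|u|$ and $|\nabla w|\leq p|\nabla u|$. By \eqref{selberg} and \eqref{modulus}, $w$ is within $O(p\|\nabla u\|)$ of a constant of modulus $1$. After multiplying $u$ by a constant of modulus $1$, we may assume that $\|w-1\|\ll p\|\nabla u\|$. Pointwise,
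\[
\dist(u,\mu_p)\ll\bigl||u|-1\bigr|+|w-1|/p.
\]
Hence $\|\dist(u,\mu_p)\|\ll\|\nabla u\|$.

On one lift of each face $F$, let $\zeta$ be an element of $\mu_p$ nearest to the mean $u_F$, and extend $\zeta$ automorphically. This is possible on caps because the character kills parabolic elements. By \eqref{local},
\[
\|u-\zeta\|_{L^2(\partial F)}^2\ll\|\nabla u\|_{L^2(F)}^2+\|\dist(u,\mu_p)\|_{L^2(F)}^2.
\]
Let $k$ be the cycle of jumps of $\zeta$. Comparing the two values of $\zeta$ along an edge with the trace of $u$ on it, we get
\[
\|k\|^2/p^2\ll\sum_{\mathsf e}|e(k_{\mathsf e}/p)-1|^2\ll\|\nabla u\|^2.
\]
Since $[k]=h$, the result follows.
\end{proof}

Next we compute the contribution of the short geodesics. For $\alpha\in\mathcal P$ and $j\in\Z/p\Z$ put
\[
\E_\alpha(j)=\frac{4\ell(\alpha)}{\pi}\sin^2\frac{\pi j}p\asymp\frac{\ell(\alpha)|j|^2}{p^2}.
\]

\begin{prop}\label{surgery}
Let $N$ be large, let $k$ be a cycle with $\|k\|^2\leq N^{1/10}$, and let $j_\alpha\in\Z/p\Z$ for $\alpha\in\cS$. Let $\cS_1$ be the set of $\alpha\in\cS$ whose collar meets the support of $k$, and let $\cS_2=\cS\setminus\cS_1$. Put
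\[
h_1=[k]+\sum_{\cS_1}j_\alpha\alpha,\qquad h=h_1+\sum_{\cS_2}j_\alpha\alpha,\qquad K=\frac{\|k\|^2}{p^2}+\sum_{\cS}\E_\alpha(j_\alpha).
\]
Then
\begin{equation}\label{additive}
\E(h/p)\geq\E(h_1/p)+\sum_{\cS_2}\E_\alpha(j_\alpha)-O(K/L).
\end{equation}
If $k=0$, then
\begin{equation}\label{exact}
\E(h/p)=\bigl(1+O(1/L)\bigr)\sum_{\cS}\E_\alpha(j_\alpha),\qquad|\rho(h/p)|=1+O(N^{-1/5}).
\end{equation}
\end{prop}
\begin{proof}
Lemma \ref{collar} gives $K\ll N^{1/10}$. Let $\zeta$ be the $\mu_p$-valued function with the jumps of $k$ and with the further jump $e(j_\alpha/p)$ across each $\alpha\in\cS$. Define $\zeta_1$ in the same way with $\cS_1$ in place of $\cS$. The estimate \eqref{mollify} holds for both, with $K$ on the right. So $\E(h/p)$ and $\E(h_1/p)$ are $O(K)$.

Let $u$ be the ground state for $h/p$, with $\|u\|^2=A$. The function $v=u\overline{\tilde\zeta}$ is $\Gamma$-invariant. Using $|u|\leq1+||u|-1|$ and \eqref{modulus}, we find $\|\nabla v\|^2+\|v-u\bar\zeta\|^2\ll K$. Now apply \eqref{selberg} to $v$. After multiplying $u$ by a constant of modulus $1+O(\sqrt{K/A})$, we obtain
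\begin{equation}\label{close}
\|f\|^2\ll K,\qquad\text{where }f=u\bar\zeta-1.
\end{equation}

Let $\psi\colon Y\to[0,1]$ vanish within distance $L/2$ of the geodesics in $\cS_2$, equal $1$ outside their collars, and satisfy $|\nabla\psi|\leq2/L$. Put
\[
u_1=\zeta_1(1+\psi f),\qquad u_2=\zeta\bigl(1+(1-\psi)f\bigr),
\]
where $u_2$ is considered only on these collars. Neither function has jumps. Away from the jumps of $\zeta$ we have $|\nabla f|=|\nabla u|$. Since $\psi^2+(1-\psi)^2\leq1$, it follows from \eqref{close} that
\[
\|\nabla u_1\|^2+\|\nabla u_2\|^2\leq\E(h/p)+O(K/L).
\]
The function $u_1$ is $(h_1/p)$-automorphic and $\|u_1\|=\sqrt A+O(\sqrt K)$. Hence $\|\nabla u_1\|^2\geq\E(h_1/p)-O(K/L)$.

The collar of $\alpha\in\cS_2$ has metric $d\varrho^2+\cosh^2\!\varrho\,dx^2$, with $|\varrho|\leq L$ and $x\in\R/\ell(\alpha)\Z$. On its two boundary circles, $u_2$ takes constant values of modulus $1$ with ratio $e(\pm j_\alpha/p)$. By Cauchy--Schwarz in $\varrho$, the energy of $u_2$ on the collar is at least
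\begin{equation}\label{capacity}
\ell(\alpha)\,|e(j_\alpha/p)-1|^2\Bigl(\int_{-L}^L\frac{d\varrho}{\cosh\varrho}\Bigr)^{-1}=\bigl(1+O(e^{-L})\bigr)\E_\alpha(j_\alpha).
\end{equation}
This proves \eqref{additive}.

Now let $k=0$. In each collar, replace $\zeta$ by the function of $\varrho$ with the same boundary values and with energy \eqref{capacity}. The collars have total area $O(N^{1/10}e^L)$, so this test function gives the upper bound in \eqref{exact}.

Finally, $\zeta$ is constant on $y>N^{-1/2}$ by Lemma \ref{collar}. The rectangle $0<x<1$, $N^{-1/2}<y<2N^{-1/2}$ embeds in $Y$ and has area $N^{1/2}/2$. By \eqref{close}, at some height in this range the constant term of $u$ has modulus $1+O(K^{1/2}N^{-1/4})$. There $y^{1-s_0}=1+O(N^{-1/2})$, and the estimate for $\rho$ follows.
\end{proof}

Let $H_\cS\subset H/pH$ be the span of the short geodesics. By \eqref{exact} and Proposition \ref{rounding},
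\begin{equation}\label{independent}
\Bigl\|\sum_{\cS}j_\alpha\alpha\Bigr\|^2\asymp\sum_\cS\ell(\alpha)|j_\alpha|^2
\end{equation}
for large $N$. In particular $\cS$ is a basis of $H_\cS$ over $\Z/p\Z$.

\section{Proof of main results}\label{proofs}
Put $R=\delta Q$ and $\tau=2(\log R)/A$. Then
\[
R^{-2\lambda_0}=e^{-\tau\E(\theta)},\qquad\tau\E_\alpha(1)=\sigma\ell(\alpha),\qquad\sigma\asymp\tau/p^2.
\]

\subsection{Equidistribution above the threshold}
\begin{proof}[Proof of Theorem \ref{main}(i)]
The intersection pairing on $H/pH$ is perfect. By Fourier inversion, \eqref{weylI}, Proposition \ref{rounding} and \eqref{cyclesum},
\[
\D(Q,\delta)\leq\sup_I\sum_{h\neq0}|W_{Q,I}(h/p)|\ll\sum_{h\neq0}e^{-c\sigma\|h\|^2}\leq\exp\bigl(2^{\omega(N)}e^{-c\sigma\ell_N}\bigr)-1.
\]
If $\sigma$ exceeds a large multiple of $1+\omega(N)/\ell_N$, this gives $\D(Q,\delta)\leq e^{-c\sigma\ell_N}$ with a smaller $c$, as required.
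\end{proof}

\subsection{Failure below the threshold}
In this subsection $o(1)$ refers to $N\to\infty$ and is uniform in the other parameters. Let $\PP_Q$ be the law of $\m$ on $\Omega_Q$. We first remove the interval.

\begin{lemma}\label{reduction}
Let $N$ be large and $\D(Q,\delta)<1$. Then $\tau\gg1$, and there is a convex combination $\PP^*$ of the laws $\PP_{Q'}$ with $R^{1/2}\leq Q'\leq N^4R$ such that
\begin{equation}\label{star}
p^{2g}\max_{\mathbf a}\PP^*(\mathbf a+pH)\leq(1+o(1))\bigl(1+\D(Q,\delta)\bigr).
\end{equation}
\end{lemma}
\begin{proof}
By hypothesis every residue class occurs in every interval of length $\delta$. If $\delta\geq N^{-4}$, then $p^{2g}\leq Q^2\leq(N^4R)^2$, so $\tau\gg1$. Averaging over the translates of $I$ gives \eqref{star} with $\PP^*=\PP_Q$.

If $\delta<N^{-4}$, take $I=[1/N-\delta,1/N)$. The elements of $\Omega_Q\cap I$ are the fractions $a/(Na+b)$ with
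\[
b>0,\qquad N\mid b,\qquad(a,b)=1,\qquad b/(N\delta)\leq Na+b\leq Q.
\]
Such a fraction is the image of $a/b$ under a parabolic element of $\Gamma$, so its symbol is $\m(a/b)$. Since $b\leq NR$, we get $p^{2g}\leq(NR)^2$, and again $\tau\gg1$.

Each $a/b\in\Omega_{NR}$ occurs modulo $1$ either $n(b)$ or $n(b)+1$ times, where
\[
n(b)=\Bigl\lfloor\frac Q{Nb}\Bigl(1-\frac b{NR}\Bigr)\Bigr\rfloor.
\]
We have $n(b)\gg N^2$ for $b\leq NR/2$. Also, the $b\leq R^{1/2}$ account for $O(QR^{1/2})$ of the $\asymp QR/V$ elements of $\Omega_Q\cap I$. So the multiplicities $\min(n(b),n(R^{1/2}))$ account for a proportion $1-o(1)$ of these elements. They are non-increasing in $b$ and constant for $b\leq R^{1/2}$. After normalisation they define the required $\PP^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Assume that $N$ is large and $\D(Q,\delta)<1$. We must show that $\sigma\gg1+\omega(N)/\ell_N$. Let $W^*(\theta)$ be the mean of $e(\theta\cdot h)$ under $\PP^*$. Since $\log R\gg V$, \eqref{weylfull} gives
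\begin{equation}\label{Wstar}
\Re W^*(\theta)\geq\bigl(|\rho(\theta)|^2-o(1)\bigr)e^{-2\tau\E(\theta)}\qquad\text{if }\E(\theta)\leq N^{1/5}.
\end{equation}

We first show that $\sigma\gg1$. For $\theta\in H\otimes\R$, let $\omega_\theta$ be the harmonic form on $X$ with periods $\theta\cdot h$, and put $|\theta|=\|\omega_\theta\|$. The Hodge star is an isometry, so the functional $\theta\mapsto\theta\cdot h$ has norm $|h|$. The test function $e(\int^z\omega_\theta)$ gives $\E(\theta)\leq4\pi^2|\theta|^2$.

Choose $\theta$ from the isotropic Gaussian law under which $|\theta|^2$ has mean $\eps=c/(1+\tau)$. For small $c$, Markov's inequality, \eqref{rho} and \eqref{Wstar} show that $\Re W^*(\theta)\geq0.9$ with probability at least $0.99$. Averaging over $\theta$ gives
\[
\sum_{h\in H}\PP^*(h)\exp(-\pi^2\eps|h|^2/g)\geq0.8.
\]
So $\PP^*$ gives mass at least $1/2$ to the ball $|h|^2\leq g/\eps$.

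We count the lattice points in this ball. Apply Proposition \ref{rounding} with an auxiliary modulus so large that the $h\in H$ with $|h|^2\leq V$ remain distinct. Each of them is then represented by a cycle of weight $O(V)$. There are $O(V)$ edges, so the number of such $h$ is at most $e^{O(V)}=e^{O(g)}$. Our ball is covered by $(C/\eps)^g$ balls of diameter $\sqrt V$. It therefore contains at most $(C(1+\tau))^g$ points of $H$. By \eqref{star} we get $1+\tau\gg p^2$. As $\tau\gg1$, this means that $\sigma\gg1$.

Next apply Parseval's identity on $H/pH$ and \eqref{star}. Keep only $h=0$ and the classes of the short geodesics, which are distinct and non-zero by \eqref{independent}. By \eqref{exact} and \eqref{Wstar},
\begin{equation}\label{parseval}
(1+o(1))\bigl(1+\D(Q,\delta)\bigr)\geq\sum_h|W^*(h/p)|^2\geq1+\frac12\sum_{\alpha\in\cS}e^{-5\sigma\ell(\alpha)}.
\end{equation}
We may assume that $\omega(N)/\ell_N$ is large. Then $\ell_N\leq\omega(N)\leq L$, and by Lemma \ref{count} at least $2^{\omega(N)/2}$ short geodesics have length $\ell_N$. So \eqref{parseval} gives $\sigma\ell_N\gg\omega(N)$.
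\end{proof}

\begin{proof}[Proof of Theorem \ref{iff}]
Here $V\asymp N$ and, by Lemma \ref{count}, $\ell_N\asymp1$, with constants depending on the bound for $\omega(N)$. Sufficiency follows from Theorem \ref{main}(i). Conversely, if $\D(Q,\delta)\to0$, then \eqref{parseval} gives $e^{-5\sigma\ell_N}\to0$, so $\sigma\to\infty$.
\end{proof}

\subsection{The distribution near the threshold}
\begin{proof}[Proof of Theorem \ref{limit}]
Put $w(h)=B(h/p)Q^{2s_0-2}\geq0$, where $s_0=s_0(h/p)$. For large $\sigma_0$ we have $p^{2g}N^CQ^{-c}=o(1)$. So \eqref{weylfull} gives
\begin{equation}\label{fourier}
p^{2g}\,\PP_Q(\mathbf a+pH)=\sum_{h\in H/pH}w(h)\,e(-h\cdot\mathbf a/p)+o(1).
\end{equation}
Since $\log Q\gg V$, it also gives $w(h)\ll\exp(-(1-1/L)\tau\E(h/p))$. Put $\tau_\pm=(1\pm C/L)\tau$ with $C$ large. For $h=\sum j_\alpha\alpha\in H_\cS$, \eqref{exact} gives
\begin{equation}\label{sandwich}
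(1-o(1))\prod_\cS e^{-\tau_+\E_\alpha(j_\alpha)}\leq w(h)\leq(1+o(1))\prod_\cS e^{-\tau_-\E_\alpha(j_\alpha)}.
\end{equation}

\emph{Step 1: replacing $\tau_\pm$ by $\tau$.} For $j\neq0$ we have
\[
\tau\E_\alpha(j)\geq\sigma\ell(\alpha)\max(1,4|j|^2/\pi^2).
\]
Hence $\sum_{\alpha\in\mathcal P}\sum_{j\neq0}e^{-\tau\E_\alpha(j)}\asymp Z_N(\sigma)$. Put $x_0=\log N/\sqrt{\log\log N}$, so that $\omega(N)=o(x_0)$ and $x_0=o(L)$. By \eqref{Zbounds}, the pairs $(\alpha,j)$ with $\tau\E_\alpha(j)>x_0$ satisfy
\[
\sum e^{-\tau_-\E_\alpha(j)}\ll e^{-x_0/3}Z_N(\sigma/2)\leq e^{-x_0/3}\,2^{\omega(N)}=o(1).
\]
They include all pairs with $\alpha\notin\cS$ and $j\neq0$. For the other pairs, $e^{-\tau_\pm\E_\alpha(j)}=(1+o(1))e^{-\tau\E_\alpha(j)}$.

Take $\mathbf a=0$ in \eqref{fourier} and keep only $h=0$ and $h\in\cS$. This gives
\begin{equation}\label{Dlower}
\D(Q,1)\geq(1-o(1))Z_N(\sigma)-o(1).
\end{equation}
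From now on assume that $Z_N(\sigma)$ is bounded. Then the products
\[
\Pi_\pm=\prod_{\alpha\in\cS}\sum_{j\bmod p}e^{-\tau_\pm\E_\alpha(j)}
\]
are bounded, and $\Pi_--\Pi_+=o(1)$. By \eqref{sandwich}, the terms $h\in H_\cS$ of \eqref{fourier} sum to the product in the theorem, up to $o(1)$. It remains to prove that $\sum_{h\notin H_\cS}w(h)=o(1)$.

\emph{Step 2: cosets of large weight.} For each non-zero coset of $H_\cS$, choose a cycle $k$ of least weight among those whose class lies in the coset. If $\|k\|^2>N^{1/10}$, then $\|h\|^2>N^{1/10}$ throughout the coset. By Proposition \ref{rounding} and \eqref{cyclesum}, these cosets contribute
\[
\ll e^{-N^{1/10}}\sum_he^{-(c\sigma-1)\|h\|^2}\leq\exp\bigl(2^{\omega(N)}-N^{1/10}\bigr)=o(1).
\]

\emph{Step 3: the other cosets.} Write $h=[k]+\sum j_\alpha\alpha$, and use the notation of Proposition \ref{surgery}. Minimality gives $\|k\|\leq\|h_1\|$, and hence $\|h_1-[k]\|\leq2\|h_1\|$. By Proposition \ref{rounding} and \eqref{independent},
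\[
p^2\E(h_1/p)\gg\|k\|^2+\sum_{\cS_1}\ell(\alpha)|j_\alpha|^2.
\]
Therefore \eqref{additive} gives
\[
w(h)\ll e^{-c\sigma\|k\|^2}\prod_{\cS_1}e^{-c\sigma|j_\alpha|^2}\prod_{\cS_2}e^{-\tau_-\E_\alpha(j_\alpha)}.
\]
An edge meets at most one collar, so $\#\cS_1\leq\|k\|^2$. Summing over the $j_\alpha$, the coset contributes $O(e^{(1-c\sigma)\|k\|^2}\Pi_-)$.

By minimality, no component of $k$ has its class in $H_\cS$. By Lemma \ref{peierls}, a component of weight less than $cL$ would lie in a collar, and its class would then be a multiple of the core geodesic. So every component has weight at least $cL$. Using Lemma \ref{peierls} again,
\[
\sum_ke^{(1-c\sigma)\|k\|^2}\leq\exp\Bigl(\sum_{n\geq cL}2^{\omega(N)}e^{(C-c\sigma)n}\Bigr)-1=o(1).
\]
This proves the product formula. The product tends to $1$ uniformly if $Z_N(\sigma)\to0$, and the remaining claims follow from \eqref{Dlower}.
\end{proof}

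\begin{proof}[Proof of Corollary \ref{cutoff}]
For $\sigma\geq\sigma_0$, combine Theorem \ref{limit} with \eqref{Zbounds}. If the difference tends to $+\infty$, then eventually $\sigma\geq\sigma_0$. If it tends to $-\infty$, then $\omega(N)/\ell_N\to\infty$, and Theorem \ref{main}(ii) covers the terms with $\sigma<\sigma_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exponent}]
We saw in Step 3 that $\|h\|^2\gg L$ for $h\notin H_\cS$, so $\E(h/p)\gg L/p^2$ for such $h$. Since $\ell_N=o(L)$, \eqref{exact} shows that the minimum of $\E(h/p)$ over $h\neq0$ is attained only in $H_\cS$. It equals $(1+o(1))(4\ell_N/\pi)\sin^2(\pi/p)$, and $B(h/p)>0$ at every minimiser.

Let $\nu_{N,p}=2(1-s_0)$ for a minimiser, and let $B_{N,p}$ be the sum of $B(h/p)$ over all minimisers. The theorem follows from \eqref{weylfull} by Fourier inversion, because all the main terms are positive at $\mathbf a=0$.
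\end{proof}

\end{document}
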